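# Unique continuation for fractional diffusion with unknown initial and boundary history

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove unique continuation for time-fractional diffusion in every dimension, with no initial condition and no boundary condition. The result holds for every completely monotone memory kernel. We characterize the kernels for which an arbitrarily small, late space-time window determines the whole past. We also show that such a window determines the kernel, without any probing source. Finally, we show that unique continuation fails for smooth time-dependent potentials, and we find the sharp rate of time dependence at which it fails.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$ be open and connected, let $\omega\subset\Omega$ be open and nonempty, and let $0<t_0<T$. Let
$$Av=-\sum_{i,j}\partial_i(a^{ij}\partial_jv)+b\cdot\nabla v+b_0v$$
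have real coefficients depending only on $x$. The matrix $(a^{ij})$ is symmetric, positive definite and locally Lipschitz, and $b,b_0$ are locally bounded.

Let $\mathcal{CM}$ be the set of nonzero completely monotone functions on $(0,\infty)$ that are integrable at $0$. Following Janno [1], let $\mathcal{CM}_\dagger$ consist of those whose Laplace transform has no meromorphic extension to $\mathbb C$. This class contains the fractional, multi-term, distributed-order and tempered kernels.

We study the generalized fractional diffusion equation $\partial_t[u+A(M*u)]=0$ in its integrated form
$$u+A(M*u)=u_0\quad\text{in }(0,T)\times\Omega. \tag{1}$$
Here $*$ is convolution in time. For $M_\alpha(t)=t^{\alpha-1}/\Gamma(\alpha)$, $0<\alpha\le1$, this is the Caputo equation $\partial_t^\alpha u+Au=0$ with initial value $u_0$.

A *solution* is a function $u\in L^\infty(0,T;L^2_{loc})$ with $M*u\in L^1(0,T;H^2_{loc})$ that satisfies (1) for some $u_0\in L^2_{loc}$. For $M=M_\alpha$ we also allow $u\in L^1(0,T;L^2_{loc})$. Nothing is assumed at $\partial\Omega$.

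### Previous results

The basic question is whether local observations determine the unknown past. For the heat equation, a solution that vanishes on $(0,T)\times\omega$ vanishes everywhere, even with a bounded time-dependent potential [2]. For $0<\alpha<1$ this was known in three situations:

* under a homogeneous boundary condition on all of $\partial\Omega$ (Sakamoto–Yamamoto [3], Jiang–Li–Pauron–Yamamoto [4]);
* for solutions with zero past, allowing smooth time-dependent coefficients (Lin–Nakamura [5]);
* with neither condition, in dimension one (Li–Yamamoto [6], Li–Liu–Yamamoto [7]).

The remaining problem is discussed as open in [4, 7]. Lin and Nakamura [8] state a theorem without the zero-past condition, for smooth time-dependent coefficients. As explained in [7], their derivative is defined through an extension to all times, and their formulation differs from (1). Theorem 4 below shows that a theorem of that generality is false for the Caputo equation with a free initial value.

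For late observations, Kinash–Janno [9] and Janno [1] recover the past from the state on all of $(t_0,T)\times\Omega$ when $M\in\mathcal{CM}_\dagger$. Janno also recovers $M$, using a controlled source that is first off and then on. Late boundary data are used in [10, 11] to recover sources for power kernels. These results are posed under a boundary condition on all of $\partial\Omega$.

### New results

**Theorem 1 (unique continuation).** *Let $M\in\mathcal{CM}$. If a solution of (1) vanishes on $(0,T)\times\omega$, then $u=0$ in $(0,T)\times\Omega$ and $u_0=0$.*

This also gives uniqueness in the lateral Cauchy problem. Suppose the regularity assumptions hold up to an open Lipschitz piece $\Gamma$ of $\partial\Omega$, and $M*u$ has zero Cauchy data on $(0,T)\times\Gamma$. Extend the coefficients across $\Gamma$, extend $u$ and $u_0$ by zero, and apply the theorem.

The proof gives the following as well. It was known for $d=1$ [7] and for $\alpha=1$ [12], with smoother $\rho$.

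**Corollary.** *Let $0<\alpha\le1$, $f\in L^2_{loc}(\Omega)$, and $\rho\in C[0,T]$ with $\rho(0)\ne0$. If $\partial_t^\alpha u+Au=\rho(t)f(x)$, $u(0)=0$, and $u=0$ on $(0,T)\times\omega$, then $f=0$.*

In Theorems 2 and 3 we assume in addition that the coefficients are $C^\infty$ in $\omega$.

**Theorem 2 (a window determines the past).** *Suppose $M\in\mathcal{CM}$ is not of the form $c_0+c_1e^{-\gamma t}$. If a solution vanishes on $(t_0,T)\times\omega$, then $u=0$ in $(0,T)\times\Omega$ and $u_0=0$.*

*Conversely, for every kernel of that form and $A=-\Delta$, there is a nonzero solution on $(0,T)\times\mathbb R^d$ that vanishes for $t>t_0$.*

**Theorem 3 (a window determines the kernel).** *Let $M_1\in\mathcal{CM}_\dagger$ and $M_2\in\mathcal{CM}$. Let $u_j$ be a solution in $(0,T)\times\omega$ with kernel $M_j$ and any initial state. Suppose that $u_1=u_2$ on $(t_0,T)\times\omega$ and that $u_1$ is not constant in time there. Then $M_1=M_2$. If the $u_j$ are solutions in $(0,T)\times\Omega$, they coincide there, and so do their initial states.*

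To identify $M$ we thus need nothing outside $\omega$, where unknown sources may act at all times.

Now consider a time-dependent potential:
$$u+M*(-\Delta u+qu)=u_0,\qquad q=q(t,x). \tag{2}$$
Put $\nu_*=\alpha/(2-\alpha)$.

**Theorem 4 (sharp failure).**

*(a) For every nonconstant $M\in\mathcal{CM}$ there is an arbitrarily small continuous real $q$ on $[0,T]\times\mathbb R$ for which (2) has a nonzero real solution vanishing for $|x|\ge1$. This solution and all its $x$-derivatives are continuous.*

*(b) For $M=M_\alpha$, $0<\alpha<1$, one can take $q\in C^\infty([0,T]\times\mathbb R)$, with $q$ and all its derivatives $O(\exp(-t^{-\nu}))$ for every $\nu<\nu_*$.*

*(c) Let $M=M_\alpha$, $0<\alpha<1$. Suppose $q\in C^\infty([0,T]\times\Omega)$ and $|q|\le C\exp(-ct^{-\nu_*})$ for some $c>0$. Then Theorem 1 holds for solutions $u\in L^2(0,T;H^2_{loc})$ of (2), in every dimension.*

*(d) For $0<\alpha\le1$ there are $0\neq f\in C_c^\infty(\mathbb R)$ and $R\in C^\infty([0,T]\times\mathbb R)$, uniformly as close to $1$ as we wish, such that the solution of $\partial_t^\alpha y-y_{xx}=R(t,x)f(x)$, $y(0)=0$, vanishes for $|x|\ge1$.*

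Viewed as functions of $x_1$, these give counterexamples in every dimension. So the heat equation is the only equation of the family with unique continuation for all bounded potentials. Part (d) includes the heat equation: uniqueness of Bukhgeim–Klibanov type fails when the state is given at the initial time.

## 2. Preliminaries

**Kernels.** By Bernstein's theorem,
$$M(t)=\int_{[0,\infty)}e^{-\gamma t}\,d\mu(\gamma),\qquad m(s):=\widehat M(s)=\int\frac{d\mu(\gamma)}{s+\gamma},\qquad \mu\ge0 .$$
So $M$ is holomorphic for $\operatorname{Re}t>0$, and $m$ is holomorphic off $(-\infty,0]$. The function $m$ decreases on $(0,\infty)$ and tends to $0$ at infinity in $|\arg s|\le3\pi/4$. By Stieltjes inversion, $m$ is meromorphic in $\mathbb C$ exactly when $\operatorname{supp}\mu$ is locally finite.

For $\operatorname{Re}s\ge1$ we have $\operatorname{Re}\frac s{s+\gamma}\ge(1+\gamma)^{-2}$, and hence
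$$|m(s)|\ge c/|s|. \tag{3}$$

Let $\varphi\in C_c^\infty(0,\infty)$ be of Gevrey order $3/2$. Then $|\widehat\varphi(s)|\le Ce^{-c|s|^{2/3}}$ for $\operatorname{Re}s\ge0$. Define $\varphi_n$ by inverting $m^{-n}\widehat\varphi$ on the line $\operatorname{Re}s=1$. By (3), $\varphi_n$ is smooth, vanishes for $t\le0$, and satisfies
$$\varphi_0=\varphi,\qquad M*\varphi_{n+1}=\varphi_n,\qquad |\varphi_n(t)|\le C^{n+1}(n!)^{3/2}e^t. \tag{4}$$

**The three-ball inequality.** Let $P$ be an operator of the same type as $A$ in $\mathbb R^{d+1}$, and let $\mathbf B_r$ denote concentric balls there. For $U\in H^2(\mathbf B_4)$,
$$\|U\|_{H^1(\mathbf B_2)}\le C\big(\|U\|_{L^2(\mathbf B_1)}+\|PU\|_{L^2(\mathbf B_4)}\big)^\theta\big(\|U\|_{L^2(\mathbf B_4)}+\|PU\|_{L^2(\mathbf B_4)}\big)^{1-\theta}. \tag{5}$$
Here $C$ and $\theta\in(0,1)$ depend only on $d$ and on the ellipticity, Lipschitz and supremum bounds of the coefficients. This is the standard consequence of the elliptic Carleman estimate [13, §§17.2, 28.2]. It implies elliptic unique continuation from open sets.

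## 3. Proof of Theorem 1 and the Corollary

We alternate two lemmas. The first shows that $u_0$ vanishes slightly beyond the set where $u$ vanishes. The second shows that $u$ then vanishes there too.

### 3.1. A resolvent lemma

Suppose the coefficient bounds for $A$ hold uniformly on $\mathbb R^d$. Then $A$, with domain $H^2(\mathbb R^d)$, satisfies $\|(z+A)^{-1}\|\le(z-z_*)^{-1}$ on $L^2$ for all $z$ greater than some $z_*$.

The next lemma is a resolvent analogue of Robbiano's uniqueness theorem for waves [14]. Like his proof, ours passes to an elliptic equation in one more variable.

**Lemma 1.** *There is $K>0$, depending only on $d$ and the coefficient bounds, with the following property. If $0<r\le1$, $f\in L^2(\mathbb R^d)$ and*
$$\|(z+A)^{-1}f\|_{L^2(B_r(x_0))}=O(e^{-Kr\sqrt z})\qquad(z\to+\infty),$$
*then $f=0$ in $B_{2r}(x_0)$.*

*Proof.* Rescaling does not worsen the coefficient bounds, so assume $x_0=0$ and $r=1$. Let $\theta$ be the exponent in (5) for $P=A-\partial_y^2$. Put $\delta=\theta/25$ and $K=4/\delta$. For large $N$ and $1\le j\le N$ set
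$$z_j=\delta^2N(N+j),\qquad R_j=z_j(z_j+A)^{-1},\qquad v_N=R_1\cdots R_Nf .$$

Since $\|R_j\|\le1+O(N^{-2})$, every product of distinct $R_j$ has norm at most $2$. For $f\in H^2$, telescoping gives $\|v_N-f\|\le2\|Af\|/(\delta^2N)$. By density, $v_N\to f$ for every $f\in L^2$. Also $AR_j=z_j(I-R_j)$, so
$$\|A^nv_N\|\le2(6\delta^2N^2)^n\|f\|,\qquad0\le n\le N. \tag{6}$$

Define
$$U(x,y)=\sum_{n=0}^{N-1}\frac{y^{2n}}{(2n)!}A^nv_N(x),\qquad\text{so that}\qquad PU=\frac{y^{2N-2}}{(2N-2)!}A^Nv_N .$$
By (6) and $(2N)!\ge(2N/e)^{2N}$,
$$\|U\|_{L^2(\mathbf B_4)}\le Ce^{10\delta N},\qquad \|PU\|_{L^2(\mathbf B_4)}\le CN^2(24e^2\delta^2)^N\le Ce^{-N}.$$

For $n<N$, partial fractions give
$$A^nv_N=\sum_jc_j(-z_j)^nR_jf,\qquad c_j=\prod_{i\ne j}\frac{N+i}{i-j}.$$
The coefficients satisfy
$$\sum_j|c_j|\le\sum_j\frac{(2N)^{N-1}}{(j-1)!\,(N-j)!}=\frac{(4N)^{N-1}}{(N-1)!}\le(4e)^N.$$
Since $\delta N\le\sqrt{z_j}\le2\delta N$, the hypothesis yields
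$$\|U\|_{L^2(\mathbf B_1)}\le C\sum_j|c_j|\,e^{\sqrt{z_j}}z_je^{-K\sqrt{z_j}}\le CN^2(4e)^Ne^{2\delta N-4N}\le Ce^{-N}.$$
Now apply (5) and take the trace on $y=0$. We get $\|v_N\|_{L^2(B_2)}\le Ce^{-\theta N+10\delta N}\to0$. Hence $f=0$ in $B_2$. ∎

### 3.2. Zero initial state

**Lemma 2.** *Theorem 1 holds if $u_0=0$.*

*Proof.* Fix $t\in(0,T)$ and $\varphi$ as in (4). Put
$$v_n=(\varphi_n*u)(t)=(\varphi_{n+1}*(M*u))(t)\in H^2_{loc}(\Omega).$$
By (1), $Av_n=-v_{n+1}$. By (4), the Tychonoff-type series
$$U(x,y)=\sum_{n\ge0}(-1)^n\frac{y^{2n}}{(2n)!}v_n(x)$$
converges in $H^2_{loc}(\Omega\times\mathbb R)$. It solves the elliptic equation $(A-\partial_y^2)U=0$ and vanishes on $\omega\times\mathbb R$. So $U=0$, and $(\varphi*u)(t)=0$. Letting $\varphi$ run through an approximate identity gives $u=0$. ∎

### 3.3. Conclusion

Write $\mathcal Lv(s)=\int_0^Te^{-st}v(t)\,dt$. We treat the more general equation
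$$u+A(M*u)=g(t)f(x),\qquad\text{where }\ |s\mathcal Lg(s)|\ge m(s)^2\ \text{ for large }s. \tag{7}$$
Theorem 1 is the case $g=1$, $f=u_0$. The Corollary is the case $g=M_\alpha*\rho$, for which $s\mathcal Lg(s)=m(s)(\rho(0)+o(1))$.

Let $O$ be the largest open subset of $\Omega$ such that $u=0$ on $(0,T)\times O$. It suffices to show that $O=\Omega$. If not, pick $x_*\in\Omega\cap\partial O$ and $R>0$ with $B_{5R}\Subset\Omega$. Balls without a named centre are centred at $x_*$.

*An approximate resolvent equation.* For large $z$ choose $s>0$ with $m(s)=1/z$. By (3), $s\ge cz$. Put $V=\mathcal L(M*u)(s)$. As $M$ is nonincreasing, $\int_a^\infty e^{-st}M(t)\,dt\le e^{-sa}m(s)$ for $a\ge0$. Fubini's theorem then gives, in $L^2(B_{5R})$,
$$\|\mathcal Lu(s)-zV\|\le Ce^{-sT},\qquad\|V\|\le m(s)\int_0^Te^{-st}\|u(t)\|\,dt .$$
Set $w_z=V/\mathcal Lg(s)$. Applying $\mathcal L$ to (7), we find, for some $p$,
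$$(z+A)w_z=f+e_z,\qquad\|e_z\|\le Ce^{-c\sqrt z},\qquad\|w_z\|\le Cz^p. \tag{8}$$
Indeed, $\|e_z\|\le Cz^2se^{-sT}$. For bounded $u$ we have $\|w_z\|\le Cz$. For $M=M_\alpha$ and integrable $u$ we lose only a factor $s=z^{1/\alpha}$. Interior elliptic estimates give $\|w_z\|_{H^1(B_{4R})}\le Cz^{p+1}$.

*Comparison with a true resolvent.* Extend the coefficients from $B_{4R}$ to $\mathbb R^d$ with uniform bounds. Take $\chi\in C_c^\infty(B_{4R})$ equal to $1$ on $B_{3R}$. Then
$$\chi w_z=(z+A)^{-1}\big(\chi f+\chi e_z+[A,\chi]w_z\big).$$
We bound the last term by Agmon's method. Let $\phi=\kappa\sqrt z\,(3R-|x-x_*|)_+$. For small fixed $\kappa>0$, large $z$ and $h\in H^2$, integration by parts gives
$$\operatorname{Re}\langle(z+A)h,e^{2\phi}h\rangle\ge(z-C-C\kappa^2z)\|e^\phi h\|^2\ge\|e^\phi h\|^2 .$$
Thus $\|e^\phi h\|\le\|e^\phi(z+A)h\|$. Now $\phi=0$ on the support of $[A,\chi]w_z$, while $\phi\ge2\kappa R\sqrt z$ on $B_R$. Hence for some $\eta>0$,
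$$\|w_z-(z+A)^{-1}(\chi f)\|_{L^2(B_R)}\le Ce^{-\eta\sqrt z}. \tag{9}$$

*The contradiction.* Choose $x_0\in O$ with $|x_0-x_*|<\min(1,R/2,\eta/K)$. Let $r=\operatorname{dist}(x_0,\partial O)\le|x_0-x_*|$. Then $B_r(x_0)\subset B_R$, and $w_z=0$ on $B_r(x_0)$.

By (9) and Lemma 1, $f=0$ in $B_{2r}(x_0)$. Lemma 2, applied in this ball, gives $B_{2r}(x_0)\subset O$. This contradicts the definition of $r$. ∎

## 4. Proof of Theorem 2

### 4.1. Uniqueness

By Theorem 1 it suffices to show that $u=0$ on $(0,T)\times\omega$. Fix $\psi\in C_c^\infty(\omega)$ and define the distributional pairings
$$y_n(t)=\langle A^nu(t),\psi\rangle,\qquad a_n=\langle A^nu_0,\psi\rangle .$$
The $y_n$ vanish on $(t_0,T)$, and we extend them by zero. The identity $y_n+M*y_{n+1}=a_n$ holds on $(0,T)$. Both sides are analytic for $t>t_0$, so it holds on $(0,\infty)$. The entire functions $g_n(s)=s\widehat y_n(s)$ therefore satisfy
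$$g_n+mg_{n+1}=a_n,\qquad g_n(0)=0. \tag{10}$$
We must show that $g_0=0$.

If $m$ is not meromorphic, we argue as in [1, 9]. Equation (10) forces $g_1=0$, so $g_0$ is constant, hence zero.

Suppose $m$ is meromorphic. By hypothesis $\mu$ has at least two atoms in $(0,\infty)$. Between consecutive poles, $m'<0$ and $m$ decreases from $+\infty$ to $-\infty$. Iterating (10) gives
$$g_0=\sum_{n<N}a_n(-m)^n+(-m)^Ng_N .$$
So at *every* zero of $m$, the Taylor series of $g_0$ in the local coordinate $m$ is the same series $\sum a_n(-m)^n$.

If $0$ is not a pole, (10) at $s=0$ gives $a_n=0$ for all $n$. Hence $g_0=0$.

If $0$ is a pole, there are three consecutive poles $p_1<p_2<p_3$. On each of $(p_1,p_2)$ and $(p_2,p_3)$ we can write $g_0=G\circ m$ with $G$ real-analytic on $\mathbb R$. The two functions $G$ have the same Taylor series at $0$, so they coincide. Since $1/m$ is a local coordinate at $p_2$, $G$ is also analytic at infinity.

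Thus $G\circ m$ is bounded and real-analytic on all of $\mathbb R$, and so it equals $g_0$ there. The function $\widehat y_0$ is then of exponential type and bounded on both coordinate axes. By the Phragmén–Lindelöf theorem it is constant. It tends to $0$ at $+\infty$, so it vanishes.

### 4.2. The exceptional kernels

It suffices to find smooth $y_n$, vanishing for $t\ge t_0$, with $y_0\neq0$, and constants $a_n$ such that
$$y_n-M*y_{n+1}=a_n,\qquad|a_n|+\sup_{[0,T]}|y_n|\le C^{n+1}(n!)^{3/2}. \tag{11}$$
Then $u=\sum y_n(t)x_1^{2n}/(2n)!$ is the required solution.

Take $\varphi\ne0$ as in (4), supported in $(0,t_0)$. If $M$ is constant or a single exponential, then $1/m$ is a polynomial, and $y_n=\varphi_n$, $a_n=0$ will do.

Otherwise $c_0,c_1,\gamma>0$, and $m$ has the single simple zero $s_0=-c_0\gamma/(c_0+c_1)$. For $y\in L^1(0,t_0)$, expand $s\widehat y(s)=\sum a_nm(s)^n$ near $s_0$. Cauchy's estimates give $|a_n|\le C^{n+1}\|y\|_{L^1}$. Hence
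$$\mathcal Ky=\sum_{n\ge0}a_n\,M^{*n}*1$$
is entire in $t$, and $\sup_{[0,t_0]}|\mathcal Ky|\le C\|y\|_{L^1}$.

Let $\chi$ be a cutoff of Gevrey order $3/2$, supported in $[0,t_0)$, equal to $1$ near $0$, and small in $L^1$. By contraction, $y=\varphi+\chi\mathcal Ky$ has a solution, and $y\ne0$.

The function $h=y-\mathcal Ky$ is Gevrey and vanishes near $0$. Cut it off at an arbitrarily late time and apply (4). This gives smooth $h_n$ with $h_0=h$, $M*h_{n+1}=h_n$, and the bounds (4) on $[0,T]$. They do not depend on the cutoff, because convolution with $M$ is injective on every interval $(0,T')$. Then
$$y_n=h_n+\sum_{i\ge n}a_i\,M^{*(i-n)}*1$$
satisfies (11), and $y_0=y$.

Suppose inductively that $y_n=0$ for $t\ge t_0$ and that $s\widehat y_n=\sum_{i\ge n}a_im^{i-n}$ near $s_0$. Then $M*y_{n+1}$ is constant for $t>t_0$. Applying $\partial_t(\partial_t+\gamma)$ shows that $y_{n+1}$ is a multiple of $e^{s_0t}$ there. But $s\widehat y_{n+1}=(s\widehat y_n-a_n)/m$ has no pole at $s_0$, so this multiple is zero. This completes the induction. ∎

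## 5. Proof of Theorem 3

We work with distributions on $\omega$, and analyticity is understood after pairing with test functions. Let $f_j$ be the initial states. The operators $\mathcal P_j=I+M_j*A$ commute, and $\mathcal P_ju_j=f_j$. Put $v=u_1-u_2$, extended by zero for $t>T$. On $(0,T)$,
$$\mathcal P_1\mathcal P_2v=\mathcal P_2f_1-\mathcal P_1f_2 .$$

The kernel $M_1*M_2(t)=t\int_0^1M_1(t\tau)M_2(t-t\tau)\,d\tau$ is holomorphic for $\operatorname{Re}t>0$. So both sides are analytic for $t>t_0$, and the identity holds for all $t>0$. The function $D(s)=s\widehat v(s)$ is entire of exponential type and vanishes at $0$. Off $(-\infty,0]$ it satisfies
$$(1+m_1A)(1+m_2A)D=(1+m_2A)f_1-(1+m_1A)f_2. \tag{12}$$
We claim that
$$(1+m_2A)D=f_1-f_2. \tag{13}$$

**Case 1: $m_2$ is meromorphic.** Put $Y=(1+m_2A)D+f_2$. Then (12) reads
$$[Y-(1+m_2A)f_1]+m_1AY=0.$$
Since $m_1$ is not meromorphic, $AY=0$ and $Y=(1+m_2A)f_1$. Hence $Af_1+m_2A^2f_1=0$. Letting $s\to\infty$ gives $Af_1=0$. So $Y=f_1$, which is (13).

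**Case 2: $m_2$ is not meromorphic.** Put $\sigma=m_1+m_2$ and $\pi=m_1m_2$. The function $\sigma$ is not meromorphic, since $\operatorname{supp}(\mu_1+\mu_2)$ is not locally finite.

We first show that $D$ takes values in the finite-dimensional space
$$F=\operatorname{span}\{A^kf_j:0\le k\le2,\ j=1,2\}.$$
Let $\psi$ be a test function annihilating $F$, and put $g_k=\langle A^kD,\psi\rangle$. Equation (12) and its image under $A$ give
$$g_0+\sigma g_1+\pi g_2=0,\qquad g_1+\sigma g_2+\pi g_3=0 .$$
We must have $g_1g_3=g_2^2$, since otherwise Cramer's rule would make $\sigma$ meromorphic. If $g_1\not\equiv0$, the second equation becomes $(1+m_1r)(1+m_2r)=0$ with $r=g_2/g_1$. Then $m_1$ or $m_2$ would be meromorphic. So $g_1=0$, whence $g_2=0$ and $g_0=0$. Thus $D(s)\in F$.

Next let $X$ act as $A$, and consider the $\mathbb C[X]$-module generated by $f_1,f_2$. By the structure theorem it is isomorphic to $\mathbb C[X]^k\oplus E$ with $\dim E<\infty$. For large $L$, its quotient by $X^L\mathbb C[X]^k$ is finite-dimensional and $F$ injects into this quotient.

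In the quotient, $A$ is a matrix. For large $s$ with $|\arg s|\le3\pi/4$, (12) gives there
$$D=(1+m_1A)^{-1}f_1-(1+m_2A)^{-1}f_2,$$
which is bounded. The Phragmén–Lindelöf theorem bounds $D$ in the remaining sector, of opening $\pi/2$. So $D$ is constant, and $D=D(0)=0$. Letting $s\to\infty$ in (12) gives $f_1=f_2$. This proves (13).

By (13), $\mathcal P_2u_1=f_1=\mathcal P_1u_1$. That is,
$$(M_1-M_2)*Au_1=0\quad\text{on }(0,T)\times\omega .$$
If $M_1\ne M_2$, then by analyticity $M_1-M_2$ vanishes on no interval. Titchmarsh's convolution theorem gives $Au_1=0$. Then $u_1=f_1$ is constant in time, contrary to hypothesis. So $M_1=M_2$. The last assertion is Theorem 2 applied to $u_1-u_2$. ∎

## 6. Proof of Theorem 4

### 6.1. Part (c)

We repeat §3.3. Since $st+ct^{-\nu_*}\ge c's^{\alpha/2}=c'\sqrt z$, the extra term $\mathcal L(M*(qu))$ is $O(e^{-c'\sqrt z})$. So (8) and (9) still hold.

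In place of Lemma 2 we use [5, Theorem 1.1]. For smooth coefficients, it states that a solution in $H^\alpha_tL^2_x\cap L^2_tH^2_x$ that is supported in $t\ge0$ and vanishes on a subdomain over $(0,T)$ vanishes identically. It applies on any ball compactly contained in $\Omega$ on which $u_0=0$. Indeed, there $u=M_\alpha*(\Delta u-qu)$ with $\Delta u-qu\in L^2$, so the extension of $u$ by zero to $t<0$ has the required regularity. ∎

### 6.2. Free solutions

For (a), (b) and (d) we glue exact solutions, in the tradition of the counterexamples of Pliś and Cohen. The new mechanism is that under memory a wave packet of frequency $\lambda$ retains a fraction $c\lambda^{-2}$ of its height, while its tails are $O(\lambda^{-\infty})$.

Let $\sigma_\lambda$ solve $\sigma_\lambda+\lambda M*\sigma_\lambda=1$. Completely monotone kernels are completely positive. So by [15, §4], $\sigma_\lambda(t)$ is continuous and nonincreasing in $t$, and
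$$\sigma_\lambda(t)=\int e^{-\lambda\tau}\,dw_t(\tau)$$
for probability measures $w_t$ on $[0,\infty)$. Put $S(t)=\int e^{\tau\partial_x^2}\,dw_t(\tau)$. If $h'\in C_c^\infty(\mathbb R)$, then $v=S(t)h$ solves $v-M*v_{xx}=h$, and $\inf h\le v\le\sup h$.

We treat two cases at once, with the following notation.

* For general $M$, let $D^\beta=\partial_x^k$ and $E_\ell(t)=1$.
* For $M=M_\alpha$, $0<\alpha\le1$, let $D^\beta=(t\partial_t)^j\partial_x^k$ and $E_\ell(t)=\exp(-c\,\ell^{2/(2-\alpha)}t^{-\nu_*})$, with small fixed $c>0$.

In both cases $\|D^\beta S(t)h\|_\infty\le C_\beta\|h^{(k)}\|_\infty$, and
$$|D^\beta S(t)h(x)|\le C_\beta\,\ell^{-k}E_\ell(t)\|h\|_\infty\quad\text{if }h=0\text{ on }(x-\ell,x+\ell). \tag{14}$$
In the first case these bounds hold for the heat semigroup uniformly in $\tau$. In the second, $S(t)$ has kernel $\frac12t^{-\alpha/2}W(|x|t^{-\alpha/2})$, where $W$ is a Wright function. All derivatives of $W$ are $O(\exp(-c'r^{2/(2-\alpha)}))$ as $r\to+\infty$ [16, 17]. The bounds follow by scaling.

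If $M$ is nonconstant, then
$$\sigma_\lambda(t)\ge(1+C\lambda)^{-1},\qquad0\le t\le T,\quad\lambda\ge0. \tag{15}$$
To see this, note that $M$ is strictly decreasing, so $M(r+T)\le(1-\eta)M(r)$ on $(0,T]$ for some $\eta>0$. Since $M*\sigma_\lambda=(1-\sigma_\lambda)/\lambda$ is nondecreasing,
$$M*\sigma_\lambda(T)\le M*\sigma_\lambda(2T)\le(1-\eta)\,M*\sigma_\lambda(T)+\sigma_\lambda(T)\int_0^TM .$$
Thus $\eta(1-\sigma_\lambda(T))\le\lambda\sigma_\lambda(T)\int_0^TM$, which gives (15).

### 6.3. Steps and packets

Put
$$x_n=\frac1n,\qquad\ell_n=\frac{x_n-x_{n+1}}{20},\qquad\lambda_n=\exp(e^{\sqrt n}),\qquad\varepsilon_n=\prod_{j<n}\lambda_j^{-1},$$
and write $E_n=E_{\ell_n}$. For fixed $i$, $\log\lambda_{n-i}/\log\lambda_n\to1$. Hence $\varepsilon_n=O(\lambda_n^{-N})$ for every $N$.

We use only $n\ge n_0$, with $n_0$ large. In particular $\ell_n^{-1}\le\lambda_n^{1/2}$. Let $J_n=\{|x-x_n|\le4\ell_n\}$. Its *centre* is the set $|x-x_n|\le\lambda_n^{-4}$, and its *flanks* are the set $2\ell_n\le|x-x_n|\le3\ell_n$.

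*Steps.* Let $h_n$ be smooth and nondecreasing, with $|h_n^{(k)}|\le C_k\varepsilon_n\ell_n^{-k}$, such that
$$h_n=\varepsilon_{n+1}\ \text{ for }x\le x_{n+1}+5\ell_n,\qquad h_n=\varepsilon_n\ \text{ for }x\ge x_n-5\ell_n.$$
Let $h_{n_0-1}\equiv\varepsilon_{n_0}$, and put $H_n=S(t)h_n$. Then $H_n$ and $H_{n-1}$ are both at least $\varepsilon_{n+1}$. Since $h_{n-1}=h_n$ within distance $5\ell_n$ of $x_n$, (14) gives
$$|D^\beta(H_{n-1}-H_n)|\le C_\beta\lambda_n^{k+1}\varepsilon_nE_n\quad\text{on }J_n. \tag{16}$$

*Packets.* Fix a real even $\zeta\in C_c^\infty(-1,1)$ with $\zeta(0)=1$ and nonnegative Fourier transform. Put
$$p_n(x)=\zeta\Big(\frac{x-x_n}{\ell_n}\Big)\cos\lambda_n(x-x_n),\qquad P_n=S(t)p_n .$$
The function $p_n(x_n+\cdot)$ is the Fourier transform of a probability measure $\pi_n$ with second moment at most $2\lambda_n^2$. For nonconstant $M$, (15) and Jensen's inequality give
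$$P_n(t,x_n)=\int\sigma_{\xi^2}(t)\,d\pi_n(\xi)\ge(1+2C\lambda_n^2)^{-1}.$$
Also $|\partial_xP_n|\le2\lambda_n$. Therefore
$$P_n\ge c\lambda_n^{-2}\quad\text{on the centre, for }0\le t\le T. \tag{17}$$

For every $N$, the cosine in $p_n$ is $\lambda_n^{-N}$ times the $N$th derivative of a function bounded by $1$. Moving these derivatives outside by Leibniz's rule gives $p_n=\sum_{j\le N}\partial_x^jr_j$. Here $r_j$ is supported in $|x-x_n|\le\ell_n$, and $|r_j|\le C_N\lambda_n^{-N}\ell_n^{j-N}$. So (14) yields, for every $\beta$ and $N$,
$$|D^\beta P_n|\le C_{\beta,N}\lambda_n^{-N}E_n\quad\text{on the flanks}.$$

Let $N_n$ be the largest integer $N\le n$ such that $\varepsilon_n\le\lambda_n^{-2N}$ and $|D^\beta P_n|\le\lambda_n^{-2N}E_n$ on the flanks for all $|\beta|\le N$. Then $N_n\to\infty$. Define the amplitude
$$\Lambda_n=\varepsilon_n\lambda_n^{N_n}\le\lambda_n^{-N_n}.$$

### 6.4. Gluing

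Take smooth $\psi,\chi$ with values in $[0,1]$. Let $\psi=0$ on $(-\infty,-\frac12]$ and $\psi=1$ on $[\frac12,\infty)$. Let $\chi\in C_c^\infty(-3,3)$ equal $1$ near $[-2,2]$. Put $\psi_n=\psi(\lambda_n^4(x-x_n))$ and $\chi_n=\chi((x-x_n)/\ell_n)$. Define
$$u=(1-\psi_n)H_n+\psi_nH_{n-1}+\Lambda_n\chi_nP_n\quad\text{on }J_n.$$
Set $u=H_n$ between $J_{n+1}$ and $J_n$, $u=\varepsilon_{n_0}$ to the right of $J_{n_0}$, and $u=0$ for $x\le0$. The definitions match near the endpoints of each $J_n$.

Below, $C$ may depend on $\beta$ but not on $n$. On $J_n$ and in the gap to its left, $|D^\beta u|\le C\lambda_n^C\Lambda_n\to0$. So $u$ and all its $x$-derivatives are continuous across $x=0$.

With $u_0=u(0,\cdot)$ we have
$$u+M*(-u_{xx}+F)=u_0, \tag{18}$$
where $F=0$ off the intervals $J_n$, and on $J_n$
$$F=[\partial_x^2,\psi_n](H_{n-1}-H_n)+\Lambda_n[\partial_x^2,\chi_n]P_n .$$
The first term is supported in the interior of the centre, and the second in the interior of the flanks. By (16), (17) and the choice of $N_n$, we have
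$$\begin{aligned}
&u\ge c\lambda_n^{-2}\Lambda_n,&&|D^\beta u|\le C\lambda_n^C\Lambda_n,&&|D^\beta F|\le C\lambda_n^{C-N_n}\Lambda_nE_n&&\text{on the centre},\\
&u\ge\tfrac12\lambda_n^{-1}\varepsilon_n,&&|D^\beta u|\le C\lambda_n^C\varepsilon_n,&&|D^\beta F|\le C\lambda_n^{C-N_n}\varepsilon_nE_n&&\text{on the flanks}.
\end{aligned}$$
The lower bound on the flanks follows from $u\ge\varepsilon_{n+1}-\varepsilon_n\lambda_n^{-N_n}$.

Define $q=F/u$ on the centres and flanks, and $q=0$ elsewhere. Then (18) is (2). The quotient rule and $N_n\to\infty$ give
$$|D^\beta q|\le C\lambda_n^{C-N_n}E_n\le C_\beta\lambda_n^{-2}E_n\quad\text{on }J_n. \tag{19}$$
So $q$ is continuous, and it is arbitrarily small when $n_0$ is large. Near $x=1$, $u$ is a positive constant and $q=0$. Replacing $x$ by $1-|x|$ therefore proves (a).

For (b), note that $E_n\le\exp(-cn^{-4}t^{-\nu_*})$. Let $0<\nu<\nu_*$. Either $cn^{-4}t^{-\nu_*}\ge t^{-\nu}$, or else $t^{-\nu}\le Cn^C\le\log\lambda_n+C'$. In both cases
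$$\lambda_n^{-1}E_n\le C_\nu\exp(-t^{-\nu}).$$
Passing from $t\partial_t$ to $\partial_t$ costs only powers of $t$, which are absorbed by increasing $\nu$ slightly. So by (19), every derivative of $q$ is $O(\lambda_n^{-1}\exp(-t^{-\nu}))$ on $J_n$. In particular $q$ is smooth up to $t=0$ and across $x=0$. This proves (b).

For (d), observe that the construction of $u$ and the upper bounds did not use (17). They remain valid for $\alpha=1$. We have $u_0\ge\Lambda_n/2$ on the centre and $u_0=\varepsilon_n$ on the flanks. Hence $Q=F/u_0$, extended by zero, also satisfies (19). It is therefore smooth, small, and flat at $t=0$. Put
$$y=M_\alpha*u,\qquad f=u_0,\qquad R=1-M_\alpha*Q.$$
By (18), $\partial_t^\alpha y-y_{xx}=Rf$ and $y(0)=0$. Reflecting as before proves (d). ∎

## 7. Two limits of the positive results

**Unknown sources inside $\Omega$.** The results of [1, 11] recover past interior sources under a boundary condition. Without one this is impossible, for every kernel. Take $\varphi\neq0$ as in (4), supported in $(0,t_0)$. Then
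$$u=\sum_{n\ge1}\varphi_n(t)\frac{(x_1)_+^{2n}}{(2n)!}\quad\text{satisfies}\quad u-\Delta(M*u)=-\varphi(t)\mathbf 1_{\{x_1>0\}}.$$
The source stops before $t_0$, yet $u$ vanishes for $x_1<0$ at all times.

**Orders $1<\alpha<2$.** Theorem 1 fails for $\partial_t^\alpha u=u_{xx}$ when both initial values are free. Take
$$u(0)=u_0=-\frac{x_+^{4+2/\alpha}}{\Gamma(5+2/\alpha)},\qquad u_t(0)=u_1=\frac{x_+^4}{4!}.$$
With $\kappa=s^{\alpha/2}$, the Laplace transform of the solution on $\mathbb R$ at any $x<0$ is
$$\frac{e^{\kappa x}}{2\kappa}\,s^{\alpha-2}\int_0^\infty e^{-\kappa\xi}\big(su_0(\xi)+u_1(\xi)\big)\,d\xi=0 .$$
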